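\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newcommand{\E}{\mathrm E}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Exact Information Rates of Unipolar OFDM with Finite Constellations in Gaussian Optical Intensity Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mutual information of orthogonal frequency division multiplexing (OFDM) when the subcarriers carry independent symbols from a finite constellation and the time samples pass through a memoryless nonlinearity, such as clipping, followed by Gaussian noise. We prove that the information rate converges to a single-letter formula whenever an associated scalar system has a unique fixed point. The formula is the one predicted by the replica method. Our proof applies to the discrete Fourier transform itself and needs no random precoding, high-temperature assumption, or log-concavity. Under the same condition it gives the optimally decoded rates of five standard unipolar OFDM schemes, and shows that an iterative receiver attains the minimum mean square error. When there are several fixed points, we obtain single-letter upper and lower bounds. The main tool is a converse that holds for every receiver and is built from a recursion of Cram\'er--Rao inequalities.
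\end{abstract}

\section{Introduction}
\subsection{Background, Related Work, and Motivation}

An intensity-modulated link needs a nonnegative signal, so optical OFDM clips or rectifies the output of its inverse Fourier transform \cite{Armstrong}. Zhou and Zhang \cite{ZZ} derived information rates for the main unipolar schemes under two restrictions. Their codebooks are Gaussian, and their nearest neighbor receivers either discard the clipping distortion of a component or treat it as noise. They point out that the resulting rates, expressed through a signal-to-noise-and-distortion ratio (SNDR), can fall short of the mutual information. In practice the symbols come from a QAM or PAM constellation, and the distortion is a function of the data that a receiver can exploit \cite{ADH}. What rate does such a system actually support?

The same question arises for any OFDM signal sent through a nonlinear device \cite{PR,Zhang}. With Gaussian symbols it is easy, because the time samples are independent. With a finite constellation, the input law factorizes in frequency and the channel factorizes in time. No basis makes both factorize.

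The replica method predicts an answer when the discrete Fourier transform (DFT) is replaced by a uniformly random (Haar) orthogonal matrix \cite{Kab,LWJY}, and this prediction has been used in code design \cite{LCLZ}. Replica formulas have been proved for i.i.d.\ Gaussian matrices \cite{RP,BKMMZ} and for certain products of random matrices \cite{BMMK}. For linear channels with rotationally invariant matrices, they have been proved under a high-temperature condition \cite{LFSW}. All these proofs use the randomness of the matrix, and the DFT has none.

More is known about algorithms. Orthogonal or vector approximate message passing follows a scalar recursion for Haar matrices \cite{MP,RSF,Tak}, and such recursions extend to structured matrices with random signs \cite{DLS,WZF}. This describes particular receivers, but does not exclude better ones. On sparse graphs the missing converse comes from a genie that reveals the boundary of a tree-like neighborhood, which proves the replica formula when the fixed point is unique \cite{MT,GW}. In OFDM every sample depends on every subcarrier, so there is no such neighborhood. We construct a substitute for it.

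\subsection{Summary of Contributions}

\begin{itemize}
\item We bound the estimation error of \emph{every} receiver from below in terms of the largest fixed point of a scalar system. An iterative receiver attains the error associated with the smallest fixed point (Theorems 1 and 4).
\item When the fixed point is unique, we determine the limiting mutual information (Theorem 2). The result holds for every orthogonal transform whose entries are of order $N^{-1/2+o(1)}$. To our knowledge it is the first exact formula for OFDM with finite constellations in a nonlinear channel, and it is new under this condition even for Haar matrices.
\item Without uniqueness, we give single-letter upper and lower bounds (Theorem 3). We do not determine the rate in that case.
\item We apply the results to the five single-component schemes of \cite{ZZ} (Corollary 1). Uniqueness is a one-dimensional condition, and we verify it analytically in several regimes (Theorem 5).
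\end{itemize}
The iterative receiver and its analysis (Lemma 2) are essentially known, and we include a short proof for completeness. The new parts are the converse in Theorem 1 and the interpolation in Theorem 2.

\subsection{Organization and Notation}

Sec.~II gives the model and three lemmas. Sec.~III studies the estimation error, Sec.~IV the information rate, and Sec.~V the unipolar schemes. Sec.~VI concludes.

Logarithms are natural. The variables $G$ and $\Gamma$ are standard Gaussian, $Z$ is a standard Gaussian vector, and all three are independent of each other and of the data. We write $x^\pm=\max(\pm x,0)$. For a sequence of random vectors in $\mathbb R^N$, let $\|\bb v\|_*^2=\limsup_N N^{-1}\E\|\bb v\|^2$.

\section{Preliminaries}
\subsection{Channel Model}

One OFDM symbol is described by
\begin{equation}\label{model}
\bb x=\bb U\bb X,\qquad Y_n=\phi(x_n)+Z_n,\quad 1\le n\le N,
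\end{equation}
where the $Z_n$ are i.i.d.\ copies of $Z$. We assume the following.
\begin{itemize}
\item[(A1)] The $X_k$ are i.i.d.\ copies of a bounded symmetric variable $X$ with unit variance.
\item[(A2)] $\bb U$ is a deterministic orthogonal matrix with $\max_{n,k}|U_{nk}|\le N^{-1/2+o(1)}$.
\item[(A3)] $\phi:\mathbb R\to\mathbb R^d$ is $L$-Lipschitz, and $\phi(-x)=\Pi\phi(x)$ for a fixed orthogonal matrix $\Pi$.
\end{itemize}
Our object is $I_N=N^{-1}I(\bb X;\bb Y)$. It is the rate per sample of i.i.d.\ random coding across OFDM symbols with maximum likelihood decoding.

\subsection{The Scalar System}

Let $R_\gamma=\gamma G+\sqrt\gamma\,\Gamma$, and define
\begin{align*}
m_F(\rho)&=\mmse(X\mid\rho X+\sqrt\rho\,\Gamma), & I_X(\rho)&=I(X;\sqrt\rho X+\Gamma),\\
m_T(\gamma)&=\mmse(G\mid R_\gamma,\phi(G)+Z), & \cC_\phi(\gamma)&=I(G;\phi(G)+Z\mid R_\gamma).
\end{align*}
All four functions are continuous, and $\cC_\phi$ is nonincreasing. Put
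\[
A(\rho)=\frac1{m_F(\rho)}-1-\rho,\qquad B(\gamma)=\frac1{m_T(\gamma)}-1-\gamma .
\]
A \emph{fixed point} is a solution of
\begin{equation}\label{fp}
\gamma=A(\rho),\qquad \rho=B(\gamma).
\end{equation}

Let $V_F$ and $V_T$ be the conditional variances whose means are $m_F$ and $m_T$. The identity $m'=-\E V^2$ \cite{GWSV} gives
\begin{equation}\label{der}
A'=\Var(V_F)/m_F^2,\qquad B'=\Var(V_T)/m_T^2 .
\end{equation}
Thus $A$ and $B$ are nonnegative and nondecreasing. The van Trees inequality \cite{GL} gives $B\le L^2$. Hence there are a smallest and a largest fixed point, $(\gamma_-,\rho_-)$ and $(\gamma_+,\rho_+)$. By continuity and compactness we also have the following stability property.
\begin{itemize}
\item[(S)] If $m_F$ and $m_T$ converge locally uniformly along a sequence of models with bounded $L$, then every limit point of their fixed points is a fixed point of the limiting system.
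\end{itemize}

\subsection{Signs, Labels, and Smoothing}

Multiply the rows and columns of $\bb U$ by independent uniform signs known to the receiver. By (A1) and (A3), this changes neither $I_N$ nor the minimum mean square error (MMSE) of $\bb X$. From now on $\bb U$ includes these signs, and symmetry is not used again.

We also allow a \emph{labeled} model $Y_n=\phi_{\theta_n}(x_n)+Z_n$, where the labels $\theta_n$ are i.i.d.\ on a finite set and known to the receiver. Then $m_T$ is conditioned on the label too. Conditioning on $\bb Y$ always includes the signs and labels.

The \emph{$\epsilon$-smoothing} of a model replaces $X$ by $\sqrt{1-\epsilon}X+\sqrt\epsilon\,\Gamma$ and each map $\phi$ by $\phi^\epsilon(x)=\E\phi(x+\epsilon\Gamma)$. Models obtained in this way are called \emph{smooth}. The next lemma is a form of the Wasserstein continuity of entropy \cite{PW}.

\emph{Lemma 1}: For square-integrable random vectors $\bb S,\bb S'\in\mathbb R^D$ and independent standard Gaussian noise $\bb Z$,
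\[
|I(\bb S;\bb S+\bb Z)-I(\bb S';\bb S'+\bb Z)|\le\sqrt{D\,\E\|\bb S-\bb S'\|^2}.
\]
\begin{IEEEproof}
Let $p_t$ be the density of $\bb Y_t=\bb S+t(\bb S'-\bb S)+\bb Z$. The derivative of its entropy is $-\E\langle\bb S'-\bb S,\nabla\log p_t(\bb Y_t)\rangle$. The Fisher information of $\bb Y_t$ is at most $D$. Apply the Cauchy--Schwarz inequality and integrate over $t\in[0,1]$.
\end{IEEEproof}

Smoothing therefore changes $I_N$ by $O(\sqrt\epsilon)$, uniformly in $N$. The scalar mutual informations also converge as $\epsilon\to0$. The functions $m_F$ and $m_T$ are twice their derivatives \cite{GSV} and are uniformly Lipschitz, so they converge locally uniformly.

\subsection{Computations That Alternate Between Time and Frequency}

We speak of a \emph{frequency side} and a \emph{time side}. Each side carries i.i.d.\ sub-Gaussian \emph{base variables}, namely $X_k$ and $(Z_n,\theta_n)$, together with any independent auxiliary variables we need.

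A \emph{program} has a fixed number of steps. Each step forms an \emph{input} vector on one side and multiplies it by $\bb U$ (from frequency) or $\bb U^{\rm T}$ (from time), producing an \emph{output} on the other side. The input is computed coordinatewise from the base variables and earlier outputs on its side, by a continuous function of at most linear growth.

The \emph{Gaussian model} of a program describes a single coordinate. In it, the outputs on each side are centered, jointly Gaussian, and independent of the base variables. Their covariance matrix is the second-moment matrix of the corresponding inputs. A program is \emph{admissible} if, in this model, each input is orthogonal to all earlier outputs on its own side.

\emph{Lemma 2}: Consider an admissible program and a continuous function, of at most quadratic growth, of the variables on one side. Its average over the $N$ coordinates converges in $L^1$ to its mean in the Gaussian model.

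The proof is in Appendix A. We next regard $\mathbb R^N$ as one space with two orthonormal bases, the time basis and the frequency basis formed by the columns of $\bb U$. A \emph{letter} of a side is a matrix that is diagonal in that side's basis, with entries given by a bounded continuous function of the program variables that has mean zero in the Gaussian model. A \emph{word} is a nonempty product of letters whose sides alternate. The following lemma is related to the asymptotic freeness of the DFT \cite{TCSV}, but allows letters that depend on the data.

\emph{Lemma 3}: If a word $\bb M$ of an admissible program contains a letter of one side, then its diagonal in the basis of the other side has $\|\cdot\|_*$-norm zero.

\begin{IEEEproof}
Suppose the diagonal is taken in the time basis. Time letters at the two ends only multiply it by bounded factors, so we remove them.

Extend the program to compute $\bb M\boldsymbol\xi$, where $\boldsymbol\xi$ is a new vector of uniform signs on the time side. The input $\xi$ is orthogonal to all earlier inputs and outputs on that side. Its output is therefore independent of all other variables in the Gaussian model. The next input is this output times a centered letter, so it is again orthogonal to all inputs and outputs on its side. The same holds at every step, and the extension is admissible.

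Repeat with an independent $\boldsymbol\xi'$. Lemma 2 gives
\[
\frac1N\sum_n\E M_{nn}^2=\frac1N\sum_n\E\big[\xi_n\xi_n'(\bb M\boldsymbol\xi)_n(\bb M\boldsymbol\xi')_n\big]\to0,
\]
since $\xi$ is centered and independent of the other three factors in the Gaussian model. The argument for the frequency basis is identical.
\end{IEEEproof}

\section{Estimation Error}

Let $\psi(x,\theta)$ be a continuous function of at most linear growth, possibly vector valued. Define
\[
e_N=\frac1N\sum_n\mmse\big(\psi(x_n,\theta_n)\mid\bb Y\big),\qquad
e(\gamma)=\mmse\big(\psi(G,\theta)\mid R_\gamma,\phi_\theta(G)+Z,\theta\big).
\]
The function $e$ is continuous and nonincreasing.

\emph{Theorem 1}: In every labeled model, $\limsup e_N\le e(\gamma_-)$. This bound is approached by receivers that use a number of transforms independent of $N$. If the model is smooth, then also $\liminf e_N\ge e(\gamma_+)$.

\begin{IEEEproof}
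It suffices to treat scalar $\psi$. Every program below begins with the step $\bb x=\bb U\bb X$.

\emph{1) Scalar identities.}
Let $(u,o)$ denote the local signal and observation. On the frequency side, $u=X$ and $o$ is void. On the time side, $u=G$ and $o=(\phi_\theta(G)+Z,\theta)$. Let $P_{\alpha,\sigma}$ be the law of $(u,o,h)$ with $h=\alpha u+\sigma\Gamma$, and write $P_\mu=P_{\mu,\sqrt\mu}$. Under $P_\mu$, put
\[
\hat u=\E[u\mid h,o],\quad m=\E(u-\hat u)^2,\quad \mu'=\frac1m-1-\mu,\quad g(h,o)=\frac{\hat u}m-h .
\]
Thus $\mu'$ is $A(\mu)$ or $B(\mu)$, according to the side. From $\E u\hat u=\E\hat u^2=1-m$, $\E\hat uh=\E uh=\mu$, and $\E h^2=\mu^2+\mu$, we get
\begin{equation}\label{mom}
\E[ug]=\mu',\qquad \E g^2=\mu'^2+\mu',\qquad \E[\Gamma g]=0 .
\end{equation}

\emph{2) Passing a message.}
An \emph{$\eta$-message of level $\mu$} is a vector $\bb h$, produced on one side by an admissible program, such that $(u,o,h)$ has law $P_{\alpha,\sigma}$ in the Gaussian model with $|\alpha-\mu|+|\sigma^2-\mu|\le\eta$. We require that $h-\alpha u$ (on the frequency side) or $h$ (on the time side) be an output or zero.

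Fix $\kappa>0$, and choose $g_0\in C_c^\infty$ within $\kappa$ of $g$ in $L^2(P_\mu)$. Given a message, set
\[
\tilde g=g_0-ch,\qquad c=\E_{\alpha,\sigma}[\partial_hg_0].
\]
Under $P_\mu$, Gaussian integration by parts and (\ref{mom}) give $\sqrt\mu\,c=\E[\Gamma(g_0-g)]$. Hence $\|\tilde g-g\|_{L^2(P_\mu)}\le(1+\sqrt{1+\mu})\kappa$ in that case.

Let $\bb h'$ be the vector with coordinates $\tilde g(h_j,o_j)$, read in the other basis, and let $\alpha'=\E[u\tilde g]$. Since $\E\,\partial_h\tilde g=0$, the function $\tilde g$ is orthogonal to $h-\alpha u$. On the frequency side this is the only output on which the input $\tilde g$ depends. On the time side we write
\[
\bb U^{\rm T}\tilde{\bb g}=\alpha'\bb X+\bb U^{\rm T}(\tilde{\bb g}-\alpha'\bb x),
\]
and the input $\tilde g-\alpha'x$ is orthogonal to both outputs $x,h$ on which it depends. Every other output is a linear combination of these plus an independent Gaussian variable, so the extended program is admissible.

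The new vector has law $P_{\alpha',\sigma'}$ on the other side, with $\sigma'^2=\E\tilde g^2-\alpha'^2$. By (\ref{mom}), taking $\kappa$ small and then $\eta$ small makes it an arbitrarily accurate message of level $\mu'$.

\emph{3) The receiver.}
Start with $\bb h=0$ on the time side. All subsequent messages are functions of $\bb Y$. Their levels on the time side are $0,A(B(0)),\dots$, which increase to $\gamma_-$. At such a level $\gamma$, estimate $\psi$ by a $C_c$ approximation of $\E_\gamma[\psi\mid h,o]$. By Lemma 2 the error is arbitrarily close to $e(\gamma)$. This proves the upper bound.

\emph{4) Vectors that are orthogonal to every estimator.}
Assume now that the model is smooth. Let $\bb u$ be the point with frequency coordinates $\bb X$ and time coordinates $\bb x$. On each side, let $q(u,o)$ be the joint density of $(u,o)$ and put $s=\partial_u\log q$. Let $\bb s_F$ and $\bb s_T$ be the vectors with these coordinates in the respective bases. The gradient of the log-posterior density of $\bb u$ is
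\[
\boldsymbol\Sigma=\bb s_F+\bb s_T+\bb u,
\]
where the last term cancels the Gaussian factor in the time-side density.

Let $\bb V(\bb u)$ be a matrix field, which may also depend on $\bb Y$, that is bounded and has bounded first derivatives. Define a vector $\delta\bb V$ by
\[
\langle\delta\bb V,\bb f\rangle=\mathrm{div}(\bb V\bb f)+\langle\boldsymbol\Sigma,\bb V\bb f\rangle\qquad(\bb f\in\mathbb R^N).
\]
All derivatives are taken with $\bb Y$ fixed. Integration by parts gives
\begin{equation}\label{null}
\E[\delta\bb V\mid\bb Y]=0 .
\end{equation}

The scalar counterpart of $\delta$ at level $\mu$ is
\[
\cS w=\partial_uw+(s+h-\mu u)w=\partial_u(w\pi)/\pi ,
\]
where $\pi$ is the positive smooth density of $u$ given $(h,o)$ under $P_\mu$. We claim that
\begin{equation}\label{dense}
\{\cS w:w\in C_c^\infty\}\ \text{is dense in}\ \{f\in L^2(P_\mu):\E[f\mid h,o]=0\}.
\end{equation}
Indeed, let $f$ be orthogonal to every $\cS w$. Taking $w=w_1(u)w_2(h,o)$ shows that, for almost every $(h,o)$, $\int(w_1\pi)'f\,du=0$ for a countable dense family of $w_1$. So $f$ does not depend on $u$, which proves (\ref{dense}).

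Call $(\bb h,\bb V)$ an \emph{$\eta$-pair of level $\mu$} on a side if $\bb h$ is an $\eta$-message of level $\mu$ there, smooth in $\bb u$, and $\bb V$ is a field as above such that:
\begin{itemize}
\item[(i)] $\|\delta\bb V-(\bb s+\bb h-\mu\bb u)\|_*\le\eta$, where $\bb s$ belongs to that side.
\item[(ii)] For some $l\ge0$, the Jacobian $D\bb h$ is a word of $l+1$ letters whose first letter belongs to the opposite side. The matrix $\bb V-\bb I$ is a sum of words of at most $l$ letters whose last letters belong to the opposite side.
\end{itemize}

Let $w(u,h,o)$ be a constant plus a $C_c^\infty$ function, and let $\bb W$ be the corresponding diagonal matrix on the side of the pair. We claim that
\begin{equation}\label{key}
\|\delta(\bb V\bb W)-\cS\bb w\|_*\le\eta\sup|w|,
\end{equation}
where $\cS\bb w$ has coordinates $(\cS w)(u_j,h_j,o_j)$. By the product rule,
\[
\delta(\bb V\bb W)_j=w\,(\delta\bb V)_j+\partial_uw\,V_{jj}+\partial_hw\,(D\bb h\,\bb V)_{jj}.
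\]
Lemma 3 shows that the diagonal of $\bb V-\bb I$ is negligible.

To treat $D\bb h\,\bb V$, multiply $D\bb h$ by one word of $\bb V-\bb I$. If the two letters that meet belong to the same side, write their product as a multiple of $\bb I$ plus a letter, and repeat. Each such operation uses one letter from each factor. Since $D\bb h$ is the longer factor, its first letter is never used. Thus $D\bb h\,\bb V$ is a linear combination of words that all contain a letter of the opposite side, and its diagonal is negligible by Lemma 3. Together with (i), this proves (\ref{key}).

\emph{5) Passing a pair.}
Let $J=\E s_F(X)^2$. The pair
\[
\bb h=\bb s_F+J\bb u,\qquad\bb V=\bb I
\]
is a $0$-pair of level $J-1$ on the time side. Indeed, $\E[Xs_F]=-1$ gives the law $P_{J-1}$. The Jacobian is the frequency letter $s_F'+J$, which is bounded and centered. Finally, $\delta\bb I=\boldsymbol\Sigma=\bb s_T+\bb h-(J-1)\bb u$.

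Suppose arbitrarily accurate pairs of level $\mu$ exist on one side. By (\ref{dense}), choose $w_0\in C_c^\infty$ with $\cS w_0$ within $\kappa$ of $(\hat u-u)/m$ in $L^2(P_\mu)$. Then
\[
\E_\mu w_0=-\E_\mu[u\,\cS w_0]=1+O(\kappa).
\]
Given an $\eta$-pair, let $w=w_0/\E_{\alpha,\sigma}w_0$, take $\bb h'$ from part 2), and put
\[
\bb V'=\bb I+\bb V(\bb W-\bb I).
\]
Both $w-1$ and $\partial_h\tilde g$ are letters, and $D\bb h'=\mathrm{diag}(\partial_h\tilde g)D\bb h$. So (ii) holds on the other side with $l+1$ in place of $l$.

Let $\bb s'$ be the score vector of the other side. Applying (\ref{key}) to $w-1$, we have, up to an error of norm at most $\eta\sup|w-1|$,
\[
\delta\bb V'=\boldsymbol\Sigma+\cS\bb w-(\bb s+\bb h-\mu\bb u)=\bb s'+\bb h'-\mu'\bb u+\bb r,
\]
where $\bb r$ has coordinates $r=\cS w+u/m-h-\tilde g$. Under $P_\mu$,
\[
r=\Big(\cS w-\frac{\hat u-u}m\Big)+(g-\tilde g)
\]
has norm $O(\kappa)$. For fixed $g_0$ and $w_0$, the norm of $r$ is continuous in $(\alpha,\sigma)$, and by Lemma 2 it equals $\|\bb r\|_*$. Taking $\kappa$ small and then $\eta$ small gives arbitrarily accurate pairs of level $\mu'$ on the other side.

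The van Trees inequality gives $A\le J-1$. Hence the time-side levels $J-1,A(B(J-1)),\dots$ decrease to $\gamma_+$.

\emph{6) The converse.}
Fix one of these levels $\gamma$, with $e(\gamma)>0$. By (\ref{dense}), choose $w$ with $\cS w$ close to $\psi-\E_\gamma[\psi\mid h,o]$. Take a sufficiently accurate pair and set $\boldsymbol\zeta=\delta(\bb V\bb W)$. By (\ref{null}), $\boldsymbol\zeta$ is orthogonal to every square-integrable function of $\bb Y$. The Cauchy--Schwarz inequality therefore gives
\[
e_N\ge\frac{\big(N^{-1}\E\langle\boldsymbol\psi,\boldsymbol\zeta\rangle\big)^2}{N^{-1}\E\|\boldsymbol\zeta\|^2}.
\]
By (\ref{key}) and Lemma 2, both normalized expectations are asymptotically as close to $e(\gamma)$ as we wish. So $\liminf e_N\ge e(\gamma)$. Let $\gamma$ decrease to $\gamma_+$.
\end{IEEEproof}

\emph{Note}: The columns of $\bb V$ are directions in which the signal can be perturbed. The first pair moves one sample and holds the others fixed, as if a genie had revealed them. Each later pair lets one more layer of variables adjust. This recursion plays the role of the growing tree in \cite{MT,GW}.

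\section{Information Rates}

\emph{Theorem 2}: Assume (A1)--(A3). If (\ref{fp}) has a unique solution $(\gamma^*,\rho^*)$, then $\lim_{N\to\infty}I_N=\mathcal I(X,\phi)$, where
\begin{equation}\label{main}
\mathcal I(X,\phi)=I_X(\rho^*)+\cC_\phi(\gamma^*)-\frac12\log\Big(1+\frac{\rho^*}{1+\gamma^*}\Big).
\end{equation}

\begin{IEEEproof}
We deform the linear channel $\sqrt{\rho^*}\,x$ into $\phi$ along a path on which the fixed point stays unique and does not move.

\emph{1) The path.}
Suppose each sample passes through $\phi$ with probability $t$, and through $\sqrt{\rho^*}\,x$ otherwise. The time-side MMSE is then
\begin{equation}\label{mix}
t\,m_T(\gamma)+\frac{1-t}{1+\gamma+\rho^*}.
\end{equation}
The corresponding function $B^{(t)}(\gamma)$ lies between $B(\gamma)$ and $\rho^*$. Since $0\le B\le L^2$ and the fixed point is unique, $B(A(\rho))>\rho$ for $\rho<\rho^*$, and $B(A(\rho))<\rho$ for $\rho>\rho^*$. The constant $\rho^*$ satisfies the same two inequalities, and hence so does $B^{(t)}(A(\rho))$. Therefore $(\gamma^*,\rho^*)$ is the only fixed point for every $t\in[0,1]$.

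\emph{2) Switching one class of samples.}
Consider a smooth model with labels uniform on $\{1,\dots,K\}$. Let class $j$ use the map $\sqrt\tau f$, and increase $\tau$ from $0$ to $1$ with the other classes fixed. Suppose all fixed points met on the way have $\gamma\in[\gamma_1,\gamma_2]$.

By the I-MMSE identity \cite{GSV}, $dI_N/d\tau=e_N/2$ with $\psi=1\{\theta=j\}f(x)$. The same identity in the scalar model gives
\[
\frac12\int_0^1\mmse\big(f(G)\mid R_\gamma,\sqrt\tau f(G)+Z\big)\,d\tau=\cC_f(\gamma).
\]
The errors $e_N$ are uniformly bounded. By Theorem 1 and Fatou's lemma, the increase $\Delta_N$ of $I_N$ satisfies
\begin{equation}\label{switch}
\cC_f(\gamma_2)/K\le\liminf\Delta_N\le\limsup\Delta_N\le\cC_f(\gamma_1)/K .
\end{equation}

\emph{3) Following the path.}
Apply $\epsilon$-smoothing, and start with the map $\sqrt{\rho^*}\,x$ in every class. Since $\bb U$ is orthogonal, $I_N=I_X(\rho^*)+O(\sqrt\epsilon)$. For $j=1,\dots,K$, switch off the linear map of class $j$, and then switch on $\phi^\epsilon$ in that class.

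Throughout this process, the time-side MMSE differs from a function of the form (\ref{mix}) by at most $1/K+o_\epsilon(1)$, uniformly on bounded intervals. Fix $\kappa>0$. By part 1) and (S), for large $K$ and small $\epsilon$ every fixed point met has $|\gamma-\gamma^*|\le\kappa$.

For $f(x)=\sqrt{\rho^*}\,x$ we have $\cC_f(\gamma)=\frac12\log(1+\rho^*/(1+\gamma))$. Sum (\ref{switch}) over the $2K$ switches, with a minus sign for those that switch a map off. Then remove the smoothing by Lemma 1 and let $\kappa\to0$. This gives (\ref{main}).
\end{IEEEproof}

\emph{Note}: The Gaussian maximum entropy bound gives $\cC_\phi(\gamma^*)\ge\frac12\log(1+\rho^*/(1+\gamma^*))$, so $\mathcal I\ge I_X(\rho^*)$. For scalar $\phi$, comparison with the linear estimator gives $\rho^*\ge B(0)\ge\mathrm{SNDR}$. The formula thus separates two gains over $I_X(\mathrm{SNDR})$. Cancelling distortion raises the effective signal-to-noise ratio (SNR) to $\rho^*$. The last two terms of (\ref{main}) measure the non-Gaussianity of the uncertainty that remains.

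For $t\in[0,1]$, let $\gamma_-(t)$ and $\gamma_+(t)$ be the extreme fixed points when $m_T(\gamma)$ is replaced by $t\,m_T(\gamma)+(1-t)/(1+\gamma)$. This corresponds to erasing each sample with probability $1-t$.

\emph{Theorem 3}: Under (A1)--(A3), with any number of fixed points,
\[
\int_0^1\cC_\phi(\gamma_+(t))\,dt\le\liminf I_N\le\limsup I_N\le\int_0^1\cC_\phi(\gamma_-(t))\,dt .
\]
\begin{IEEEproof}
In the smoothed model, start with all $K$ classes switched off, and switch on $\phi^\epsilon$ one class at a time. The extreme fixed points increase with the available information. During stage $j$ they therefore lie between the smoothed values of $\gamma_-((j-1)/K)$ and $\gamma_+(j/K)$. Sum (\ref{switch}), and let $\epsilon\to0$ using (S) and Lemma 1. The resulting bounds are Riemann sums of monotone functions. Let $K\to\infty$.
\end{IEEEproof}

\emph{Theorem 4}: Under (A1)--(A3), the error $M_N=N^{-1}\mmse(\bb X\mid\bb Y)$ satisfies
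\[
m_F(\rho_+)\le\liminf M_N\le\limsup M_N\le m_F(\rho_-).
\]
In particular, the iterative receiver of Theorem 1 is asymptotically optimal when the fixed point is unique.

\begin{IEEEproof}
Take $\psi=x$, and note that $m_T=m_F$ at a fixed point. The upper bound is then Theorem 1.

For the lower bound, append the coordinate $\sqrt\kappa\,x$ to $\phi$. The resulting rate $I_N(\kappa)$ is concave in $\kappa$, with derivative $M_N(\kappa)/2$. Marking the smoothed model by $\epsilon$ and using Lemma 1, we get
\[
\frac\kappa2M_N\ge I_N(\kappa)-I_N(0)\ge I_N^\epsilon(\kappa)-I_N^\epsilon(0)-O(\sqrt\epsilon)\ge\frac\kappa2M_N^\epsilon(\kappa)-O(\sqrt\epsilon).
\]
Apply Theorem 1 to $M_N^\epsilon(\kappa)$. Then let $\epsilon\to0$ and $\kappa\to0$, in this order, using (S).
\end{IEEEproof}

\section{Unipolar OFDM Schemes}

Consider the optical intensity channel with noise variance $\sigma_z^2$ and average optical power $\mathcal E$, and the five single-component schemes described in \cite{ZZ}. Let the real and imaginary parts of the data symbols be independent scaled copies of $X$, as in square QAM. PAM-DMT uses the imaginary parts only. Put $\ell=\pi\mathcal E^2/\sigma_z^2$ and
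\[
\phi_{\rm D}(x)=\frac{\max\{-\mathcal E,\min(\sigma_xx,\mathcal E)\}}{\sigma_z},\qquad
\phi_{\rm A}(x)=\sqrt{2\ell}\,(x^+,x^-),
\]
where $\sigma_x$ is the standard deviation of the DCO-OFDM signal before clipping.

\emph{Corollary 1}: Suppose the relevant fixed point is unique. As the number of subcarriers grows, the rate per channel use with optimal decoding tends to $\mathcal I(X,\phi_{\rm D})$ for DCO-OFDM. It tends to $\frac12\mathcal I(X,\phi_{\rm A})$ for each of ACO-OFDM, PAM-DMT, Flip-OFDM, and PM-OFDM. Without uniqueness, Theorem 3 applies with the same factors.

\begin{IEEEproof}
Table I writes each scheme in the form (\ref{model}). In the last four schemes, each of the $N$ real samples is transmitted once through its positive part and once through its negative part. All the transforms are orthogonal, with entries bounded by $\sqrt{2/N}$. The map $\phi_{\rm D}$ is odd, and a change of sign swaps the two coordinates of $\phi_{\rm A}$, so (A3) holds.

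DCO-OFDM and Flip-OFDM leave two real dimensions idle. Filling them changes $I_N$ by $O(N^{-1/2})$, by Lemma 1. DCO-OFDM has mean intensity $\mathcal E$ by symmetry. For the other schemes the mean intensity tends to $\mathcal E$ by the central limit theorem, and a rescaling by $1+o(1)$ does not affect the limit, again by Lemma 1.
\end{IEEEproof}

\begin{table}[h]
\centering
\caption{Unipolar OFDM Schemes in the Form (\ref{model})}
\begin{tabular}{l|c|l|c}
\hline
Scheme & Subcarriers & Transform $\bb U$ & Map\\\hline
DCO-OFDM & $N$ & Real form of the Hermitian inverse DFT & $\phi_{\rm D}$\\
Flip-OFDM & $N$ & Real form of the Hermitian inverse DFT & $\phi_{\rm A}$\\
ACO-OFDM & $2N$ & Odd subcarriers, first half of the samples & $\phi_{\rm A}$\\
PAM-DMT & $2N+2$ & Discrete sine transform & $\phi_{\rm A}$\\
PM-OFDM & $N/2$ & Real form of the complex inverse DFT & $\phi_{\rm A}$\\\hline
\end{tabular}
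\end{table}

Thus the equivalence of the last four schemes, shown in \cite{ZZ} for Gaussian codebooks and nearest neighbor decoding, extends to finite constellations and optimal decoding under the uniqueness condition. The receivers in \cite{ZZ} see the SNR $\ell$, whereas $\ell\le\rho^*\le2\ell$.

For a given system, uniqueness is decided by the graph of $B(A(\rho))-\rho$ on $[0,L^2]$. The following regimes need no computation.

\emph{Theorem 5}: Fix a finite constellation satisfying (A1).
\begin{itemize}
\item[(a)] For each $L$ there is an $\epsilon_0>0$ such that the fixed point is unique for every $L$-Lipschitz $\phi$ with $\min_c\E\|\phi(G)-cG\|^2\le\epsilon_0$. This covers all five schemes at low SNR, and DCO-OFDM at any fixed $\sigma_x/\sigma_z$ when clipping is sufficiently rare.
\item[(b)] For $\phi_{\rm A}$, the fixed point is also unique for all sufficiently large $\ell$.
\end{itemize}

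\begin{IEEEproof}
Let $|X|\le a$, so that $\E V_F^2\le a^2m_F$. At a fixed point, write $m=m_F=m_T$. Then (\ref{der}) gives
\begin{equation}\label{slope}
A'B'\le a^2\,\Var(V_T)/m^3 .
\end{equation}
If this is less than one at every fixed point, then $B(A(\rho))-\rho$ has negative derivative at each of its zeros, and so has only one.

(a) Every fixed point has $\gamma\le A(L^2)$ and $m\ge m_F(L^2)>0$. By Pinsker's inequality, the joint laws of $(G,R_\gamma,Y)$ under $\phi$ and under $cG$ differ by at most $\sqrt{\epsilon_0}/2$ in total variation. The two posterior laws of $G$ therefore differ by at most $\sqrt{\epsilon_0}$ on average. Their expected eighth moments are uniformly bounded, so the difference of their variances tends to zero in $L^2$, uniformly as $\epsilon_0\to0$. The posterior variance under $cG$ is constant. Hence $\Var(V_T)\to0$ uniformly.

(b) Rotate the output to $Y_1=\sqrt\ell\,G+Z_1$ and $Y_2=\sqrt\ell\,|G|+Z_2$. The first coordinate alone gives $\rho\ge\ell$. The MMSE of a finite constellation decays exponentially, so $\gamma\ge A(\ell)$ grows exponentially in $\ell$.

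The posterior density of $G$ is proportional to $\exp(-\lambda x^2/2+bx+c|x|)$, where $\lambda=1+\gamma+2\ell$, $b=R_\gamma+\sqrt\ell\,Y_1$, and $c=\sqrt\ell\,Y_2$. Integration by parts gives
\[
\lambda V_T=1+c\,\mathrm{Cov}(G,\sgn\,G\mid R_\gamma,Y).
\]
Let $S\le1$ be the posterior variance of $\sgn\,G$. Since $m\ge1/\lambda$, the right side of (\ref{slope}) is at most
\[
a^2\lambda\,\E[c^2V_TS]\le a^2\lambda\,(\E c^8)^{1/4}(\E V_T^4)^{1/4}(\E S)^{1/2}.
\]
Here $(\E c^8)^{1/4}=O(\ell^2)$. Estimating from $R_\gamma$ alone gives $\E V_T^4=O(\gamma^{-4})$ and $\E S=O(\gamma^{-1/2})$. The bound is $O(\ell^2\lambda\gamma^{-5/4})$, which tends to zero.
\end{IEEEproof}

\section{Concluding Remarks}

We have shown that the information rate and the MMSE of OFDM with a finite constellation and a memoryless nonlinearity are determined by two scalar estimation problems, provided their fixed point is unique. In this regime the DFT is as good as a random rotation, and a receiver using a bounded number of fast transforms approaches the MMSE.

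The case of several fixed points remains open. The replica method predicts a first-order phase transition there. Theorems 3 and 4 confine the true values, but their bounds need not meet. The symmetry assumptions serve only to introduce the random signs, so the results also hold for asymmetric nonlinearities if the transmitter scrambles the signs of the bipolar time samples. Dispersive channels and the multi-component schemes of \cite{ZZ} couple different time samples, and are not covered.

\appendices
\section{Proof of Lemma 2}

The proof combines a tree expansion, as in \cite{DLS,WZF}, with the conditioning technique of \cite{Bolt,RSF,Tak}.

\emph{1) Polynomial programs do not depend on the transform.}
Allow polynomial input functions, and consider the average over coordinates of a polynomial in the program variables. Expanding all products gives a finite sum over bipartite trees, each divided by $N$. Every vertex $v$ carries an index, summed from $1$ to $N$. Every edge carries an entry of the deterministic matrix. The vertex also carries a monomial in the base variables, multiplied by its random sign raised to the power $\deg v$.

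Take expectations using the moment--cumulant formula. A joint cumulant vanishes unless its vertices lie on the same side and have the same index. By sign symmetry, it also vanishes unless their total degree is even. The expectation is thus a linear combination, with coefficients independent of $N$ and $\bb U$, of the quantities $T_H/N$, where
\[
T_H=\sum_{\text{indices}}\ \prod_{(n,k)\in E(H)}U_{nk}
\]
and $H$ is a connected bipartite multigraph with even degrees.

If $H$ has a vertex of degree two, sum over its index. By orthogonality, this deletes the vertex and identifies its neighbors. The graph stays connected and its degrees stay even. Repeat until no such vertex remains. If a single vertex is left, then $T_H=N$. Otherwise all degrees are at least four, so the remaining graph has $|E|\ge2|V|$, and (A2) gives
\[
|T_H|\le N^{|V|-|E|/2+o(1)}\le N^{o(1)}.
\]
Hence the expectation has a limit that does not depend on $\bb U$.

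For the variance, expand two trees. Only partitions that join them contribute, and they give $O(N)/N^2$. So all empirical moments converge in probability to constants that do not depend on $\bb U$.

\emph{2) Identifying the constants.}
Suppose the polynomial program is admissible and \emph{nondegenerate}, meaning that the inputs on each side are linearly independent in the Gaussian model. A Haar matrix satisfies (A2) with probability tending to one, so we may take $\bb U$ to be Haar. We use induction on the number of steps.

Let the next input $\bb a$ be on the frequency side. Given the past, $\bb U$ is known on the span $\mathcal K$ of the earlier frequency-side inputs and outputs. From $\mathcal K^\perp$ to $(\bb U\mathcal K)^\perp$ it is a uniformly distributed isometry.

In the Gaussian model, all inputs on this side are orthogonal to all outputs on this side. For earlier outputs this is admissibility, and a later output is a combination of earlier ones plus an independent variable. So the projection of $\bb a$ on $\mathcal K$ is asymptotically $\sum_ic_i\bb a_i$, where the $c_i$ are its regression coefficients on the earlier inputs. It follows that
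\[
\bb U\bb a=\sum_ic_i\bb U\bb a_i+\sigma\boldsymbol\Gamma+\bb r .
\]
Here $\sigma^2$ is the limiting residual second moment, $\boldsymbol\Gamma$ is a new standard Gaussian vector, and $\|\bb r\|^2/N\to0$ in probability. The time side is treated in the same way.

Thus the empirical laws converge weakly to the Gaussian model. All empirical moments are bounded in probability by part 1), so the constants are the moments of that model. These moments determine the law, because it is sub-Gaussian. Hence, for every $\bb U$ satisfying (A2), the empirical laws converge in probability, together with all moments.

\emph{3) General programs.}
We construct, by induction on the number of steps, a sequence of admissible nondegenerate polynomial programs indexed by $i$. Their Gaussian covariances converge to those of the given program. Their inputs and outputs approach those of the given program in the norm $N^{-1/2}\|\cdot\|$, in probability, as $N\to\infty$ and then $i\to\infty$. By part 2), this implies that the empirical laws of the given program converge in probability in quadratic Wasserstein distance.

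Let $a$ be the next input function. Choose a polynomial $b$ within $\kappa$ of $a$ in $L^2$ of the Gaussian model. In program $i$, use the input
\[
b-\sum_j\E_i[\partial_jb]\,\Gamma_j+\kappa\omega ,
\]
where the $\Gamma_j$ are the earlier outputs on that side and $\omega$ is a new standard Gaussian base variable. This input is admissible by Gaussian integration by parts, and $\omega$ preserves nondegeneracy.

As $i\to\infty$, the subtracted sum tends to the projection of $b$ on the span of the outputs. That projection has norm at most $\kappa$, because $a$ is orthogonal to the span. By part 2), the new input is therefore within $3\kappa+o_i(1)$ of $a$ evaluated on the variables of program $i$. The latter is within $o_i(1)$ of the true input, since $a$ is uniformly continuous on compact sets, has linear growth, and the empirical second moments are uniformly integrable. Orthogonality of $\bb U$ transfers the bound to the outputs. A diagonal sequence with $\kappa\to0$ completes the induction.

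Wasserstein convergence gives the stated convergence in probability. Finally, linear growth bounds every normalized squared norm in the program by a constant times one plus the empirical second moment of the base variables. This bound is uniformly integrable, so the convergence holds in $L^1$. \hfill$\blacksquare$

\end{document}
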